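\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the parabolic comparison principle]{A short proof of the parabolic comparison principle in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison principle of Kinnunen and Masson for parabolic super- and subminimizers on a doubling metric measure space with a Poincar\'e inequality. The functions are not mollified, and no approximation in parabolic Newtonian spaces is needed. Instead, we freeze the test function at a single time and apply Lebesgue's differentiation theorem and Fatou's lemma on the real line.
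\end{abstract}

\subjclass[2020]{30L99, 35K92, 35B51}
\maketitle

\section{Introduction}

This note is about the comparison principle for the variational form of the $p$-parabolic equation
\[
\frac{\partial u}{\partial t}-\operatorname{div}(|Du|^{p-2}Du)=0,\qquad 1<p<\infty.
\]
The variational form, which goes back to Wieser \cite{W87}, involves only the length of the gradient, and so it is meaningful in a metric measure space. In that setting Kinnunen and Masson \cite[Theorem 4.1]{KM} proved that a superminimizer $u$ lies above a subminimizer $v$ in a space-time cylinder if it does so on the parabolic boundary. Formally, one adds $(v-u)_+$ to $u$ and subtracts it from $v$. This exchanges the two functions on $\{v>u\}$ and leaves the sum of their energies unchanged. The difficulty is that $(v-u)_+$ need not have a time derivative, so it is not an admissible test function.

The proof in \cite{KM} mollifies in time, and it rests on two results proved elsewhere. The first is the convergence of the upper gradients of translations and mollifications in time. Masson and Siljander \cite{MS} derived it from Cheeger's differentiation theorem \cite{C99}. Buffa \cite{B} later gave a direct argument for functions that are strongly measurable with values in the Newtonian space. The second is a mollified variational inequality for non-Lipschitz test functions. It is obtained in \cite{MMPP} from a space-time approximation by Lipschitz functions, with control of the $L^2$ norm and of the sets where the functions do not vanish. There are also comparison principles for the gradient flow of the $p$-energy \cite{GM} and for the total variation flow \cite{BCP}. These concern solutions with a locally square integrable time derivative, and do not cover super- and subminimizers.

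Our proof needs neither of the two results. We test only with a fixed function of the space variable, multiplied by a cutoff in time. This gives an inequality between two times $a<b$, in which we are free to insert a truncation of $v-u$ at the single time $b$. It follows that a real function of time, which measures the size of $(v-u)_+$, has nonpositive backward difference quotients in the limit, and Fatou's lemma completes the proof. Beyond the basic rules for upper gradients, we quote two standard time-independent facts: $N_0^{1,p}(\Omega)$ is separable, and compactly supported Lipschitz functions are dense in it.

The cancellation of the energies is taken from \cite{KM}. Replacing the chain rule in time by convexity and backward differences is an idea of Alt and Luckhaus \cite{AL83}. Truncated test functions are familiar from $L^1$ theory, and the use of a countable dense set to obtain a common set of Lebesgue points is a classical device. Our contribution is to combine these so that no convergence of upper gradients in time is required.

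\section{Preliminaries}

\subsection{General assumptions}
The setting is that of \cite{KM}. We fix $1<p<\infty$ and a complete metric space $X$ with a doubling Borel measure $\mu$, positive and finite on balls, which supports a weak $(1,p)$-Poincar\'e inequality. Closed bounded subsets of such a space are compact. The set $\Omega\subset X$ is open and bounded, $0<T<\infty$, $\Omega_T=\Omega\times(0,T)$ and $d\nu=d\mu\,dt$.

\subsection{Upper gradients}
The minimal $p$-weak upper gradient of $f$ is denoted by $g_f$. We use the following rules, which hold $\mu$-almost everywhere, see \cite[Chapters 1 and 2]{BB11}:
\begin{gather}
g_{f+k}\le g_f+g_k\quad\text{and}\quad g_{\lambda f}=|\lambda|g_f\quad\text{for }\lambda\in\R,\label{sub}\\
g_f=g_k\quad\text{on every measurable set where $f-k$ is constant}.\label{loc}
\end{gather}
Throughout, $\theta$ is the truncation
\[
\theta(s)=\min\{s_+,1\},\qquad s\in\R.
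\]
Since $\theta$ is $1$-Lipschitz, we have $g_{\theta(f)}\le g_f$.

\subsection{Newtonian spaces}
The space $N^{1,p}(\Omega)$ of Shanmugalingam \cite{S00} is normed by $\|f\|_p+\|g_f\|_p$, where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Its subspace $N_0^{1,p}(\Omega)$ consists of the functions whose extension by zero lies in $N^{1,p}(X)$. Both spaces are preserved by $f\mapsto\theta(f)$. We write $\lip_c(\Omega)$ for the Lipschitz functions with compact support in $\Omega$. The following facts hold under our general assumptions.

\begin{itemize}
\item[(A)] $\lip_c(\Omega)$ is dense in $N_0^{1,p}(\Omega)$. See \cite{S01} or \cite[Chapter 5]{BB11}.
\item[(B)] $N^{1,p}(X)$ is separable, and hence so is $N_0^{1,p}(\Omega)$. This goes back to \cite{C99}. An elementary proof, which does not use a differentiable structure, is given in \cite{AHM}.
\end{itemize}

Our test functions will come from the set
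\[
\cK=\{f\in N_0^{1,p}(\Omega):0\le f\le1\}.
\]
The next lemma is a routine consequence of (A) and (B).

\begin{lemma}\label{dense}
There is a countable set $\cD\subset\cK\cap\lip_c(\Omega)$ which is dense in $\cK$ in the norm of $N^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
By (B) it suffices to show that $\cK\cap\lip_c(\Omega)$ is dense in $\cK$. Let $f\in\cK$. By (A) there are $f_j\in\lip_c(\Omega)$ with $f_j\to f$ in $N^{1,p}(\Omega)$ and almost everywhere. Then $\theta(f_j)\in\cK\cap\lip_c(\Omega)$ and $|\theta(f_j)-f|\le|f_j-f|$. By \eqref{loc}, the function $g_{\theta(f_j)-f}$ equals $g_{f_j-f}$ on $\{0<f_j<1\}$ and $g_f$ elsewhere, and $g_f=0$ outside $\{0<f<1\}$. Thus
\[
g_{\theta(f_j)-f}\le g_{f_j-f}+g_f\,\chi_{\{0<f<1\}\setminus\{0<f_j<1\}}.
\]
The right side tends to zero in $L^p(\Omega)$ by dominated convergence.
\end{proof}

\subsection{Parabolic Newtonian spaces}
For a measurable function $u$ on $\Omega_T$ we write $u(t)=u(\cdot,t)$ and $g_u(x,t)=g_{u(t)}(x)$. The notation $u\in L^p(0,T;N^{1,p}(\Omega))$ means that $u(t)\in N^{1,p}(\Omega)$ for almost every $t$, and that the norm of $u(t)$ belongs to $L^p(0,T)$ as a function of $t$. Strong measurability of $t\mapsto u(t)\in N^{1,p}(\Omega)$ is neither assumed nor used.

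\section{Parabolic super- and subminimizers}

We recall the definition from \cite{KM}, for functions with the global integrability that is assumed in the comparison principle.

\begin{definition}
Let $\alpha>0$ and $u\in L^p(0,T;N^{1,p}(\Omega))\cap L^2(\Omega_T)$. We call $u$ a \emph{parabolic superminimizer} with constant $\alpha$ if
\begin{equation}\label{def}
\alpha\int_Uu\frac{\partial\phi}{\partial t}\,d\nu+\int_Ug_u^p\,d\nu\le\int_Ug_{u+\phi}^p\,d\nu
\end{equation}
whenever $U\Subset\Omega_T$ is open and $\phi\in\lip(\Omega_T)$ is nonnegative and vanishes outside $U$. If $-u$ has this property, then $u$ is a \emph{parabolic subminimizer}. If \eqref{def} holds with no restriction on the sign of $\phi$, then $u$ is a \emph{parabolic minimizer}.
\end{definition}

As in \cite{KM}, the measurability of the integrands in \eqref{def} is implicit in the definition.

In the rest of this section $u$ is a superminimizer and $v$ is a subminimizer with the same constant $\alpha$, and $w=v-u$. For $f\in\cK$ we consider the joint energy at time $t$ and its mean over an interval $(a,b)\subset(0,T)$,
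\[
J_t(f)=\int_\Omega\bigl(g_{u(t)+f}^p+g_{v(t)-f}^p\bigr)\,d\mu,
\qquad
J_{a,b}(f)=\frac1{b-a}\int_a^bJ_t(f)\,dt.
\]
By \eqref{sub} and Minkowski's inequality, each of the functionals $J=J_t$ and $J=J_{a,b}$ is convex and satisfies
\begin{equation}\label{equi}
\bigl|J(f)^{1/p}-J(k)^{1/p}\bigr|\le2\|g_{f-k}\|_p,\qquad f,k\in\cK.
\end{equation}
Here $t\mapsto J_t(f)$ is measurable for $f\in\cD$, since $f$ agrees with a test function on any compact time interval. By \eqref{equi} for $J_t$, it is then measurable and integrable on $(0,T)$ for every $f\in\cK$.

The point of the next lemma is that the set $S$ does not depend on $f$.

\begin{lemma}\label{two times}
There is a set $S\subset(0,T)$ of full measure such that, for all $f\in\cK$ and all $a,b\in S$ with $a<b$,
\begin{equation}\label{slice}
\alpha\int_\Omega\frac{w(b)-w(a)}{b-a}\,f\,d\mu\le J_{a,b}(f)-J_{a,b}(0)
\end{equation}
and
\begin{equation}\label{leb}
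\lim_{h\to0+}J_{b-h,b}(f)=J_b(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ consist of the times $t$ at which $u(t),v(t)\in N^{1,p}(\Omega)$ and which are Lebesgue points of all the countably many integrable functions
\[
t\mapsto\int_\Omega w(t)f\,d\mu\quad\text{and}\quad t\mapsto J_t(f),\qquad f\in\cD.
\]

First let $f\in\cD$. Then \eqref{leb} holds by the choice of $S$. For small $\delta>0$, let $\zeta$ be the piecewise linear function which vanishes outside $(a,b)$, equals $1$ on $[a+\delta,b-\delta]$, and is linear in between. Write \eqref{def} for $u$ and for $-v$, with $\phi(x,t)=\zeta(t)f(x)$ and with $U\Subset\Omega_T$ a neighbourhood of $\supp\phi$. By \eqref{loc} we may replace $U$ by $\Omega\times(a,b)$. Adding the two inequalities and using the convexity of $J_t$, we get
\begin{align*}
-\alpha\int_a^b\zeta'(t)\int_\Omega w(t)f\,d\mu\,dt
&\le\int_a^b\bigl(J_t(\zeta(t)f)-J_t(0)\bigr)\,dt\\
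&\le\int_a^b\zeta(t)\bigl(J_t(f)-J_t(0)\bigr)\,dt.
\end{align*}
Since $a,b\in S$, letting $\delta\to0$ gives \eqref{slice}.

For a general $f\in\cK$, choose $f_j\in\cD$ with $f_j\to f$ in $N^{1,p}(\Omega)$ and almost everywhere. The left side of \eqref{slice} passes to the limit by dominated convergence, and the right side by \eqref{equi}. Moreover, \eqref{equi} and \eqref{leb} for $f_j$ give
\[
\limsup_{h\to0+}\bigl|J_{b-h,b}(f)^{1/p}-J_b(f)^{1/p}\bigr|\le4\|g_{f-f_j}\|_p,
\]
and letting $j\to\infty$ proves \eqref{leb} for $f$.
\end{proof}

\section{Parabolic comparison principle}

We can now prove Theorem 4.1 of \cite{KM}.

\begin{theorem}\label{main}
Let $u,v\in L^p(0,T;N^{1,p}(\Omega))\cap L^2(\Omega_T)$ be, respectively, a parabolic superminimizer and a parabolic subminimizer with a common constant $\alpha>0$. Assume that $(v(t)-u(t))_+\in N_0^{1,p}(\Omega)$ for almost every $t\in(0,T)$, and that
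\begin{equation}\label{initial}
\lim_{h\to0+}\frac1h\int_0^h\int_\Omega(v-u)_+^2\,d\mu\,dt=0.
\end{equation}
Then $v\le u$ at $\nu$-almost every point of $\Omega_T$.
\end{theorem}

\begin{proof}
We keep the notation of Section 3. Removing a null set from $S$, we may assume that $w(b)_+\in N_0^{1,p}(\Omega)$ for all $b\in S$. Put
\[
H(s)=\int_0^s\theta(r)\,dr
\qquad\text{and}\qquad
E(t)=\int_\Omega H(w(t))\,d\mu.
\]
The function $H$ is convex, $0\le H(s)\le s_+^2$, and $H(s)>0$ for $s>0$. Thus $E\in L^1(0,T)$, and it suffices to show that $E=0$ almost everywhere. For $b>h$ write
\[
Q_h(b)=\alpha\,\frac{E(b)-E(b-h)}h,\qquad G(b)=J_b(0),\qquad G_h(b)=J_{b-h,b}(0).
\]
We let $h\to0$ through the values $1/n$. Almost every $b\in S$ satisfies $b-h\in S$ for all such $h<b$. Fix one of these times $b$, and let
\[
f=\theta(w(b))\in\cK.
\]

At time $b$, the pair $(u+f,v-f)$ equals $(u,v)$ where $w\le0$, equals $(v,u)$ where $0<w<1$, and equals $(u+1,v-1)$ where $w\ge1$. Hence $J_b(f)=J_b(0)$ by \eqref{loc}. Since $H$ is convex and $H'(w(b))=f$, we also have
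\[
H(w(b))-H(w(b-h))\le\bigl(w(b)-w(b-h)\bigr)f.
\]
Integrating this over $\Omega$ and applying Lemma \ref{two times}, we obtain
\begin{equation}\label{key}
Q_h(b)\le J_{b-h,b}(f)-J_{b-h,b}(0)\longrightarrow J_b(f)-J_b(0)=0
\end{equation}
as $h\to0$. Furthermore, $\|g_f\|_p\le\|g_{u(b)}\|_p+\|g_{v(b)}\|_p\le2G(b)^{1/p}$. So \eqref{equi} gives, with $C=5^p$,
\begin{equation}\label{bound}
Q_h(b)\le J_{b-h,b}(f)\le\bigl(G_h(b)^{1/p}+4G(b)^{1/p}\bigr)^p\le C\bigl(G_h(b)+G(b)\bigr).
\end{equation}

It remains to integrate in time. Let $\tau\in(0,T)$ be a Lebesgue point of $E$. By \eqref{bound}, the functions $\bigl(C(G_h+G)-Q_h\bigr)\chi_{(h,\tau)}$ are nonnegative almost everywhere. By \eqref{leb} and \eqref{key}, their lower limit is at least $2CG$ almost everywhere in $(0,\tau)$. Since $\int_h^\tau G_h\,dt\le\int_0^\tau G\,dt<\infty$ by Fubini's theorem, Fatou's lemma yields
\[
2C\int_0^\tau G\,dt\le2C\int_0^\tau G\,dt-\limsup_{h\to0}\int_h^\tau Q_h\,dt.
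\]
On the other hand, by \eqref{initial},
\[
\int_h^\tau Q_h\,dt=\frac\alpha h\int_{\tau-h}^\tau E\,dt-\frac\alpha h\int_0^hE\,dt\longrightarrow\alpha E(\tau).
\]
Therefore $E(\tau)\le0$, and so $E=0$ almost everywhere.
\end{proof}

Applying the theorem to $(u,v)$ and to $(v,u)$, we recover the uniqueness theorem of \cite{KM}.

\begin{theorem}\label{unique}
Two parabolic minimizers $u,v\in L^p(0,T;N^{1,p}(\Omega))\cap L^2(\Omega_T)$ with a common constant $\alpha$ coincide $\nu$-almost everywhere, provided that $u(t)-v(t)\in N_0^{1,p}(\Omega)$ for almost every $t$ and
\[
\lim_{h\to0+}\frac1h\int_0^h\int_\Omega|u-v|^2\,d\mu\,dt=0.
\]
\end{theorem}

We close with two remarks on the hypotheses. Neither is needed above.

\begin{remark}
Condition \eqref{initial} can be weakened to
\[
\lim_{h\to0+}\frac1h\int_0^h\int_{\Omega'}(v-u)_+\,d\mu\,dt=0\qquad\text{for every open }\Omega'\Subset\Omega,
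\]
and likewise in Theorem \ref{unique}. Indeed, for $f\in\cD$ multiply \eqref{slice} by $b-a$, average over $a\in(0,h)$ and let $h\to0$. This gives $\alpha\int_\Omega w(b)f\,d\mu\le bJ_{0,b}(f)$, which extends to $f\in\cK$ by density. Take $f=\theta(w(b))$. Using $H(s)\le s\theta(s)$ and estimating as in \eqref{bound}, we find that
\[
\alpha E(b)\le C\int_0^bG\,dt+CbG(b),
\qquad\text{whence}\qquad
\frac\alpha h\int_0^hE\,dt\le2C\int_0^hG\,dt\to0.
\]
This limit is the only consequence of \eqref{initial} used in the proof.
\end{remark}

\begin{remark}
Theorem \ref{main} also holds for unbounded $\Omega$. In that case we replace $\cK$ by $\cK\cap L^2(\Omega)$, with the norm of the separable space $N_0^{1,p}(\Omega)\cap L^2(\Omega)$. Lemma \ref{dense} remains true. Multiplication by Lipschitz cutoff functions reduces it to $f\in N_0^{1,p}(\Omega\cap B)$ for a ball $B$, and the uniformly bounded approximations constructed in $\Omega\cap B$ converge in $L^2$ as well. In Lemma \ref{two times} we also require that $w(t)\in L^2(\Omega)$ for $t\in S$, and we use convergence in $L^2(\Omega)$ on the left side of \eqref{slice}. The rest is unchanged.
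\end{remark}

\end{document}
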